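\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bc}{\bm c}
\newcommand{\bn}{\bm n}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bfseries Convergence of the Multipole Expansion Method for Particles of General Shape with Overlapping Circumscribing Spheres}
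\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For nonspherical particles, the multipole expansion method (MEM), also called the superposition T-matrix method, has been proved to converge only when the circumscribing spheres of the particles are disjoint. This excludes most dense configurations. We prove that the unmodified method converges as soon as no circumscribing sphere reaches the center of another particle. The result holds for acoustic and electromagnetic waves and for absorbing particles of arbitrary shape, which may touch. For separated homogeneous particles, the convergence is superalgebraic if the boundaries are smooth and exponential if they are analytic. The same rates hold for lossless dielectrics of almost every refractive index, and for sound-soft obstacles after almost every small normal displacement of their boundaries. The geometric condition is sharp: a sufficiently small particle placed inside the circumscribing sphere of another one disappears from the computed solution. We also show that an explicit diagonal filter restores convergence for all star-shaped absorbing particles.
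\end{abstract}

\noindent\textbf{Keywords.} Multiple scattering, multipole expansion method, T-matrix, Rayleigh hypothesis, convergence analysis.

\noindent\textbf{Mathematics Subject Classification.} 65N12, 65N15, 78M16, 78A45, 35J05

\section{Introduction}\label{sec:intro}

The multipole expansion method (MEM) reduces scattering by a cluster of particles to a linear system for spherical wave coefficients. Each particle enters through its T-matrix \cite{Waterman}, and the particles are coupled by translation matrices \cite{Martin,PS}. Since a T-matrix can be computed once and reused, the method is a standard tool in acoustics and optics. All matrices must be truncated at some degree $N$, and the basic question is whether the truncated solutions converge as $N\to\infty$.

Convergence was proved for disks by Fitzpatrick, De Sena and van Waterschoot \cite{FDW}, and for sound-soft spheres by Zhang and Lai \cite{ZL}, who proposed nonspherical particles as the next problem. The truncation of a single T-matrix was analyzed in \cite{GHH}. The closest earlier result is that of Wang et al.\ \cite{Wang}, who proved convergence for electromagnetic scatterers of general shape enclosed in pairwise disjoint closed balls. Let $a_p$ be the radius of the sphere circumscribing the $p$th particle, and let $d_{pq}$ be the distance between two centers. The results of \cite{FDW,Wang,ZL} all assume
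\begin{equation}\label{eq:classical}
a_p+a_q<d_{pq},\qquad p\ne q,
\end{equation}
which makes the truncated interaction operator converge in norm.

Condition \eqref{eq:classical} usually fails when nonspherical particles are close. The outgoing expansion of a scattered field can diverge inside the circumscribing sphere; this is the failure of the Rayleigh hypothesis \cite{Auguie}. The MEM is therefore commonly regarded as inapplicable when such a sphere cuts a neighboring particle, and it is replaced by plane-wave coupling \cite{Theobald} or by distributed sources \cite{Bertrand,Lamprianidis}. On the other hand, Schebarchov et al.\ \cite{Schebarchov} observed convergence for adjacent spheroids far beyond \eqref{eq:classical}, and Rother and Hawkins \cite{RH} argued, with supporting computations, that overlap need not be excluded. To our knowledge, no convergence theorem was available in this regime, and the correct geometric condition was not known.

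We show that this condition is
\begin{equation}\label{eq:center}
a_p<d_{pq},\qquad p\ne q .
\end{equation}
Under \eqref{eq:center}, the unmodified MEM converges for absorbing particles of any shape, in acoustics and in electromagnetics (Theorem~\ref{thm:main}). Neither the Rayleigh hypothesis nor a gap between the particles is required. The theorem covers, for example, every aggregate of touching spheres and every packing of congruent cubes. Smooth lossless and sound-soft particles are covered outside a null set of parameters (Theorems~\ref{thm:lossless} and~\ref{thm:soft}). Conversely, whatever the shape of an absorbing particle, a sufficiently small neighbor inside its circumscribing sphere makes the computed far field wrong in the limit (Theorem~\ref{thm:sharp}). When \eqref{eq:center} fails, convergence is recovered for all star-shaped absorbing particles by rescaling the rows and columns of the T-matrices (Theorem~\ref{thm:filter}). Mirror-symmetric acoustic pairs need no modification (Theorem~\ref{thm:mirror}).

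The proofs never estimate the norm of the truncated interaction. They rest on two observations. First, only the real part of the Green kernel is singular, and truncation preserves reciprocity. Any divergent part of the truncated operator is thus Hermitian and does not enter the energy balance, which gives stability. Second, the sources in a particle that radiate a finite sum of multipoles are dense among all sources. Their exterior fields continue analytically to every point except the center, so the truncation is consistent on them under \eqref{eq:center}. Convergence then follows from the classical principle that combines stability with consistency on a dense set \cite[Chapter~VIII]{Kato}.

Section~\ref{sec:form} sets up the method, and Section~\ref{sec:tools} develops the two observations. Absorbing particles are treated in Section~\ref{sec:abs} and nonabsorbing ones in Section~\ref{sec:lossless}. Section~\ref{sec:sharp} proves sharpness, Section~\ref{sec:beyond} goes beyond \eqref{eq:center}, and Section~\ref{sec:concl} states what remains open. Appendix~\ref{app} contains the spherical wave estimates.

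\section{Formulation of the MEM for general particles}\label{sec:form}

Let $D_1,\dots,D_M\subset\R^3$ be pairwise disjoint, bounded, connected open sets, whose closures may meet. Fix centers $\bc_p\in D_p$ and put
\[
a_p:=\sup_{x\in D_p}|x-\bc_p|,\qquad d_{pq}:=|\bc_p-\bc_q|,\qquad D:=\bigcup_pD_p .
\]
\begin{assumption}[Center condition]\label{ass}
For all $p\neq q$, $a_p<d_{pq}$.
\end{assumption}

Fix $k>0$ and let $\Phi_k(x,y)=\e^{\ii k|x-y|}/(4\pi|x-y|)$. The differential operator and its outgoing fundamental solution are
\begin{align*}
\cL&=-\Delta-k^2,&\cG&=\Phi_k&&\text{(acoustics)},\\
\cL&=\curl\curl-k^2,&\cG&=(I+k^{-2}\nabla\nabla^{\mathsf T})\Phi_k&&\text{(electromagnetics)}.
\end{align*}
We write $\cG\mu$ for the field of a compactly supported source $\mu$. A \emph{wave} in an open set is a solution of $\cL w=0$ there. Its Cartesian components solve the Helmholtz equation and are real analytic.

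Let $Y_n^m$ be \emph{real} orthonormal spherical harmonics and $\psi_{nm}=\sqrt k\,j_n(k|x|)Y_n^m(x/|x|)$. The regular spherical waves $\psi_\alpha$ of degree $|\alpha|=n$ are the functions $\psi_{nm}$ in acoustics. In electromagnetics they are
\[
\frac{\curl(x\psi_{nm})}{\sqrt{n(n+1)}},\qquad \frac{\curl\curl(x\psi_{nm})}{k\sqrt{n(n+1)}},\qquad n\ge1 .
\]
Replacing $j_n$ by $h_n^{(1)}$ gives the outgoing waves $\Psi_\alpha$. The addition theorem \cite{CK,Martin} reads
\begin{equation}\label{eq:add}
\cG(x,y)=\ii\sum_\alpha\Psi_\alpha(x)\psi_\alpha(y)^{\mathsf T}\quad(|y|<|x|),\qquad
\Im\cG(x,y)=\sum_\alpha\psi_\alpha(x)\psi_\alpha(y)^{\mathsf T},
\end{equation}
where the second identity holds for all $x,y$. Translates to $\bc_p$ are denoted by $\psi_{p,\alpha}$ and $\Psi_{p,\alpha}$. A wave $w$ near $\bc_p$ has a local expansion in the $\psi_{p,\alpha}$, and $P_{p,N}w$ denotes the sum of its terms of degree at most $N$. This sum is an entire wave. The incident field $u^\inc$ is assumed to be a wave near each closed ball $\overline B(\bc_p,a_p)$.

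We consider two models.
\begin{itemize}
\item[(P)] \emph{Penetrable particles.} The total field solves $\cL u=k^2\chi u$, where $\chi=0$ outside $D$ and $\chi,\chi^{-1}\in L^\infty(D)$. In electromagnetics $\chi$ may be matrix valued. The unknown is $\mu=k^2\chi u$, and we set $X_p=X_p'=L^2(D_p)$ and $Z=(k^2\chi)^{-1}$.
\item[(S)] \emph{Sound-soft obstacles} (acoustics). The boundaries are smooth, the closures are disjoint with connected complement, and $k^2$ is not a Dirichlet eigenvalue of any $D_p$. The unknown $\mu$ is a single-layer density, and we set $X_p=H^{-1/2}(\partial D_p)$, $X_p'=H^{1/2}(\partial D_p)$ and $Z=0$.
\end{itemize}
Put $X=\bigoplus X_p$ and $X'=\bigoplus X_p'$. The bilinear pairing is $(g,\mu)$, and $\langle g,\mu\rangle:=(g,\overline\mu)$. For an operator or matrix $A$ we write $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/(2\ii)$. In both models, a wave $w$ in a neighborhood $U$ of $\overline{D_p}$ satisfies
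\begin{equation}\label{eq:norms}
\norm w_{L^2(D_p)}\le C\norm w_{X_p'},\qquad \norm w_{X_p'}\le C_U\norm w_{L^\infty(U)} .
\end{equation}

Let $G_{pq}\mu_q\in X_p'$ be the restriction or trace of $\cG\mu_q$. The operator $G=(G_{pq}):X\to X'$ is bounded. In model (P) this holds because convolution with $\Phi_k$ maps $L^2(D)$ into $H^2_{\rm loc}(\R^3)$. The scattered field is $\cG\mu$, where
\begin{equation}\label{eq:exact}
W\mu:=(Z-G)\mu=f,
\end{equation}
and $f_p$ is the restriction or trace of $u^\inc$. By \eqref{eq:add}, $\Im G\ge0$.

Penetrable particles are called \emph{absorbing} if $\Im\chi$ is uniformly positive on $D$. No sign is imposed on $\Re\chi$, so metals are included. Since $-\Im Z=k^2Z^*(\Im\chi)Z$, there is then $\gamma>0$ with
\begin{equation}\label{eq:coercive}
-\Im\langle W\mu,\mu\rangle\ge\gamma\norm\mu^2,\qquad\mu\in X .
\end{equation}
Hence $W$ and its diagonal blocks $W_{pp}$ are invertible. In model (S) their invertibility is classical \cite{CK}.

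By \eqref{eq:add}, the T-matrix of the $p$th particle is $T^p_{\alpha\beta}=\ii(\psi_{p,\alpha},W_{pp}^{-1}\psi_{p,\beta})$. The translation matrices and incident coefficients are defined by the local expansions
\[
\Psi_{q,\beta}=\sum_\alpha S^{pq}_{\alpha\beta}\psi_{p,\alpha},\qquad u^\inc=\sum_\alpha g^p_\alpha\psi_{p,\alpha}.
\]
A subscript $N$ will indicate that all indices are restricted to degree at most $N$. The degree-$N$ MEM is the system
\begin{equation}\label{eq:MEM}
b^p=T^p_N\Big(g^p_N+\sum_{q\ne p}S_N^{pq}b^q\Big),\qquad p=1,\dots,M,
\end{equation}
and its output is the field $u^{\rm s}_N=\sum_p\sum_{|\alpha|\le N}b^p_\alpha\Psi_{p,\alpha}$.

To compare \eqref{eq:MEM} with \eqref{eq:exact}, define
\[
v_{q,N}[\mu_q]:=\ii\sum_{|\beta|\le N}(\psi_{q,\beta},\mu_q)\Psi_{q,\beta},\qquad
G^N_{pq}\mu_q:=P_{p,N}v_{q,N}[\mu_q]\quad(p\ne q),
\]
together with $G^N_{pp}:=G_{pp}$ and $f_{N,p}:=P_{p,N}u^\inc$.

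\begin{proposition}\label{prop:equiv}
Suppose that the $W_{pp}$ are invertible. The formula $b^p_\alpha=\ii(\psi_{p,\alpha},\mu_{N,p})$ is a bijection from the solutions of
\begin{equation}\label{eq:trunc}
W_N\mu_N:=(Z-G^N)\mu_N=f_N
\end{equation}
onto the solutions of \eqref{eq:MEM}.
\end{proposition}

\begin{proof}
With $b$ defined from $\mu_N$, equation \eqref{eq:trunc} says that
\[
\mu_{N,p}=W_{pp}^{-1}\sum_{|\beta|\le N}\Big(g_N^p+\sum_{q\ne p}S_N^{pq}b^q\Big)_\beta\psi_{p,\beta}.
\]
Pairing with $\ii\psi_{p,\alpha}$ gives \eqref{eq:MEM}. Conversely, if $b$ solves \eqref{eq:MEM}, this formula defines a source whose coefficients are $b$.
\end{proof}

\begin{remark}[Field errors]\label{rem:fields}
The far fields of $u_N^{\rm s}$ and $\cG\mu_N$ differ by $O(\rho^N)\norm{\mu_N}$ for every $\rho>0$, because $\norm{\psi_{p,\alpha}}_{X_p'}$ decays factorially. Bounds for $\norm{\mu-\mu_N}$ therefore carry over to the computed far field. They also control the error of $\cG\mu_N$ in $L^2_{\rm loc}(\R^3)$. This field is the sum of the single-particle responses to the computed exciting fields, and it is the one to use inside the circumscribing spheres.
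\end{remark}

\section{Mathematical apparatus}\label{sec:tools}

Below, $C$ and $c$ are positive constants that do not depend on the degrees $N$ and $\ell$. We need two standard estimates, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:waves}
\begin{itemize}
\item[(a)] Let $0<r<R$ and $\rho>r/R$. Every wave $w$ in $B(\bc_p,R)$ satisfies
\[
\norm{w-P_{p,N}w}_{L^\infty(B(\bc_p,r))}\le C\rho^N\norm w_{L^2(B(\bc_p,R))}.
\]
\item[(b)] Let $0<\delta<R$. There is $\Lambda>1$ such that $|v_{q,\ell}[\mu_q](x)|\le C\Lambda^\ell\norm{\mu_q}$ for all $\mu_q\in X_q$ and $\delta\le|x-\bc_q|\le R$.
\end{itemize}
\end{lemma}

The first observation is that the imaginary part of the interaction converges in every geometry.

\begin{lemma}[Imaginary part of the interaction]\label{lem:imag}
Whether or not Assumption~\ref{ass} holds,
\[
\eps_N:=\norm{\Im G^N-\Im G}=O(\rho^N)\qquad\text{for every }\rho>0 .
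\]
\end{lemma}

\begin{proof}
By \eqref{eq:add}, for $p\neq q$ the kernel of $G^N_{pq}$ is
\[
\cG^N_{pq}(x,y)=P^x_{p,N}P^y_{q,N}\cG(x,y),
\]
where the superscript indicates the variable, and the expansions are taken near $(\bc_p,\bc_q)$. The $\psi_\alpha$ are real and orthogonal on every ball about the origin. Each expansion coefficient is therefore an integral against a real function on a small ball. It follows that the two projections commute with each other and with complex conjugation.

Since $\cG(x,y)^{\mathsf T}=\cG(y,x)$, we obtain $\cG^N_{pq}(x,y)^{\mathsf T}=\cG^N_{qp}(y,x)$. Hence $\Im G^N-\Im G$ has zero diagonal blocks, and its other blocks have the kernels
\[
(P^x_{p,N}P^y_{q,N}-I)\Im\cG(x,y).
\]
The kernel $\Im\cG$ is an entire wave in each variable. Apply Lemma~\ref{lem:waves}(a) in each variable with $R$ arbitrarily large, and use \eqref{eq:norms}.
\end{proof}

For the second observation, let $\cN_{q,\ell}$ be the space of waves $w$ defined near $\overline{D_q}$ with $P_{q,\ell}w=0$. Set
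\[
F_{q,\ell}:=\{\nu\in X_q:(w,\nu)=0\text{ for all }w\in\cN_{q,\ell}\},\qquad
F_\ell:=\bigoplus_qF_{q,\ell},\qquad E_\ell(\mu):=\dist(\mu,F_\ell).
\]

\begin{lemma}[Consistency on finite multipoles]\label{lem:cons}
If $\nu_q\in F_{q,\ell}$ and $N\ge\ell$, then
\begin{equation}\label{eq:finite}
\cG\nu_q=v_{q,\ell}[\nu_q]=v_{q,N}[\nu_q]\qquad\text{in }\R^3\setminus\overline{D_q}.
\end{equation}
Under Assumption~\ref{ass}, there is $\theta\in(0,1)$ such that
\[
\norm{(G^N-G)\nu}\le C\e^{-cN}\norm\nu\qquad\text{for all }\nu\in F_{\lfloor\theta N\rfloor}.
\]
\end{lemma}

\begin{proof}
For $x\notin\overline{D_q}$, the rows of $(I-P^y_{q,\ell})\cG(x,\cdot)$ belong to $\cN_{q,\ell}$. So does $\psi_{q,\beta}$ when $|\beta|>\ell$. Pairing these waves with $\nu_q$ gives \eqref{eq:finite}.

Put $v=v_{q,\ell}[\nu_q]$, which is a wave in $\R^3\setminus\{\bc_q\}$. By \eqref{eq:finite}, $(G_{pq}-G^N_{pq})\nu_q=v-P_{p,N}v$ for $p\ne q$. Choose $a_p<r<R<d_{pq}$ and $r/R<\rho<1$. Lemma~\ref{lem:waves} and \eqref{eq:norms} give
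\[
\norm{v-P_{p,N}v}_{X_p'}\le C\rho^N\Lambda^\ell\norm{\nu_q}.
\]
It remains to take $\theta$ so small that $\rho\Lambda^\theta<1$ for all pairs $p\ne q$.
\end{proof}

\begin{lemma}[Approximation by finite multipoles]\label{lem:approx}
For every $\mu\in X$, $E_\ell(\mu)\to0$ as $\ell\to\infty$. Suppose in addition that the $D_q$ are Lipschitz, and let $v_q$ be the restriction of $\cG\mu_q$ to $\R^3\setminus\overline{D_q}$.
\begin{itemize}
\item[(i)] In model {\rm(P)}, if $\mu\in L^\infty(D)$, then $E_\ell(\mu)=O(\ell^{-m})$ for some $m>0$.
\item[(ii)] If each $v_q$ has a $C^\infty$ extension to $\R^3$, then $E_\ell(\mu)=O(\ell^{-m})$ for every $m$.
\item[(iii)] If each $v_q$ extends as a wave to the complement of a compact subset of $D_q$, then $E_\ell(\mu)=O(\e^{-c\ell})$.
\end{itemize}
\end{lemma}

\begin{proof}
By duality,
\begin{equation}\label{eq:dual}
\dist(\mu_q,F_{q,\ell})=\sup\{|(w,\mu_q)|:w\in\cN_{q,\ell},\ \norm w_{X_q'}\le1\}.
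\end{equation}
Let $w_\ell$ be admissible in \eqref{eq:dual}. This sequence is bounded in $L^2(D_q)$ in model (P) and in $H^1(D_q)$ in model (S). Every weak limit point is a wave in $D_q$ whose local coefficients at $\bc_q$ all vanish. It is zero because $D_q$ is connected. Thus $(w_\ell,\mu_q)\to0$, which proves the first assertion.

To obtain rates, let $w$ be admissible in \eqref{eq:dual}. Lemma~\ref{lem:waves}(a) gives $|w|\le C2^{-\ell}$ on a fixed small ball about $\bc_q$. We propagate this bound by the three-ball inequality for Helmholtz solutions \cite{ARRV}: there are $r_0,C>0$ and $\sigma\in(0,1)$ such that
\[
\norm w_{L^2(B(x,2r))}\le C\norm w_{L^2(B(x,r))}^{\sigma}\norm w_{L^2(B(x,4r))}^{1-\sigma}
\qquad(r\le r_0,\ B(x,4r)\subset D_q).
\]
Let $x\in D_q$ have distance at least $\delta$ from $\partial D_q$, with $\delta$ small. By the interior cone property, the initial ball can be joined to $B(x,c\delta)$ by a chain of $J\le C|\log\delta|$ such balls, each contained in the double of its predecessor. Iteration gives $\norm w_{L^2(B(x,c\delta))}\le C2^{-\sigma^J\ell}$. By the interior estimate, there is $s>0$ such that
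\begin{equation}\label{eq:small}
|w(x)|\le C\delta^{-3/2}\exp(-c\delta^s\ell)\qquad\text{if }x\in D_q,\ \dist(x,\partial D_q)\ge\delta .
\end{equation}

In case (i) put $g=\mu_q$. In cases (ii) and (iii) put $g=\cL\tilde v$, where $\tilde v$ is a smooth extension of $v_q$. Then $g$ vanishes to infinite order on $\partial D_q$, and in case (iii) it can be chosen with compact support in $D_q$. The difference $g-\mu_q$ is the image under $\cL$ of $\tilde v-\cG\mu_q$, which is supported in $\overline{D_q}$. Hence $(w,\mu_q)=\int_{D_q}w\cdot g$ in all cases. Now (iii) follows from \eqref{eq:small} with $\delta$ fixed. The choice $\delta=\ell^{-1/(2s)}$ gives
\[
|(w,\mu_q)|\le C\norm g_{L^2(\{x\in D_q:\dist(x,\partial D_q)<\delta\})}+C\e^{-c\sqrt\ell},
\]
which proves (i) and (ii).
\end{proof}

\begin{remark}[Regular configurations]\label{rem:regular}
Call a configuration \emph{regular} if the closures are disjoint, the boundaries are $C^\infty$, and either the particles are sound-soft or $\chi$ is a scalar constant on each particle with $1+\chi\notin(-\infty,0]$. The total field then solves an elliptic boundary or transmission problem. In electromagnetics this is the vector Helmholtz system with continuity of $\bn\times u$, $(1+\chi)\bn\cdot u$, $\bn\times\curl u$ and $\operatorname{div}u$, where $\bn$ is the outer normal. Solutions of such problems are smooth up to a smooth boundary and analytic up to an analytic boundary \cite{CDN,Morrey}. The solution of \eqref{eq:exact} therefore satisfies the hypothesis of (ii), and that of (iii) if the boundaries are analytic.
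\end{remark}

\begin{proposition}\label{prop:error}
Let Assumption~\ref{ass} hold, let $\mu$ solve \eqref{eq:exact}, and suppose that $W_N$ is invertible. Then
\[
\norm{\mu-\mu_N}\le C\big(1+\norm{W_N^{-1}}\big)\big(E_{\lfloor\theta N\rfloor}(\mu)+\e^{-cN}\big).
\]
\end{proposition}

\begin{proof}
For every $\nu\in X$, equations \eqref{eq:exact} and \eqref{eq:trunc} give
\begin{equation}\label{eq:identity}
W_N(\mu_N-\nu)=(f_N-f)+W(\mu-\nu)+(G^N-G)\nu .
\end{equation}
Let $\nu$ be the orthogonal projection of $\mu$ onto $F_{\lfloor\theta N\rfloor}$. The first term is $O(\e^{-cN})$ by Lemma~\ref{lem:waves}(a), and so is the third by Lemma~\ref{lem:cons}. The second has norm at most $\norm WE_{\lfloor\theta N\rfloor}(\mu)$.
\end{proof}

Note that $G^N$ is never applied to the exact solution in \eqref{eq:identity}. This is why the multipole series of the exact field is allowed to diverge on the other particles.

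\section{Convergence analysis for absorbing particles}\label{sec:abs}

We say that the MEM \emph{converges spectrally} if \eqref{eq:MEM} is uniquely solvable for large $N$, the error $\norm{\mu-\mu_N}$ is $O(N^{-m})$ for every $m$, and the error is $O(\e^{-cN})$ when the boundaries are analytic.

\begin{lemma}[Stability]\label{lem:stab}
For absorbing particles in any position, $W_N$ is invertible and $\norm{W_N^{-1}}\le2/\gamma$ for all large $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive} and Lemma~\ref{lem:imag}, $-\Im\langle W_N\mu,\mu\rangle\ge(\gamma-\eps_N)\norm\mu^2$. Apply the Lax--Milgram lemma once $\eps_N\le\gamma/2$.
\end{proof}

\begin{theorem}\label{thm:main}
Consider acoustic or electromagnetic scattering by absorbing particles that satisfy Assumption~\ref{ass}. Then \eqref{eq:MEM} is uniquely solvable for all large $N$, and
\[
\norm{\mu-\mu_N}_{L^2(D)}\le C\big(E_{\lfloor\theta N\rfloor}(\mu)+\e^{-cN}\big)\longrightarrow0 .
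\]
For regular configurations the MEM converges spectrally. For acoustic scattering by Lipschitz particles, touching or not, the error is $O(N^{-m})$ for some $m>0$.
\end{theorem}

\begin{proof}
Solvability and the estimate follow from Lemma~\ref{lem:stab} and Propositions~\ref{prop:equiv} and~\ref{prop:error}. Convergence and the rates follow from Lemma~\ref{lem:approx} and Remark~\ref{rem:regular}. In acoustics $\cG\mu\in H^2_{\rm loc}(\R^3)$ is locally bounded, so $\mu\in L^\infty(D)$ and Lemma~\ref{lem:approx}(i) applies.
\end{proof}

\begin{remark}[Arbitrary packings]
If $B(\bc_p,r_p)\subset D_p$, then $d_{pq}\ge r_p+r_q$. Assumption~\ref{ass} therefore holds for \emph{every} arrangement of congruent particles with $a_p<2r_p$. Cubes, regular octahedra and spheroids of aspect ratio less than $2$, expanded about their midpoints, are examples. It also holds for every aggregate of balls of arbitrary radii.
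\end{remark}

\section{Lossless and sound-soft particles}\label{sec:lossless}

Without absorption, the Hermitian operator $\Re W_N$ may have eigenvalues close to zero. We show that this happens only for rare parameters, by an eigenvalue count in the spirit of Wegner \cite{Wegner}.

\begin{lemma}\label{lem:real}
Consider a regular configuration that satisfies Assumption~\ref{ass}, with $\Im Z=0$ and with $W$ and all $W_{pp}$ invertible. If $\norm{(\Re W_N)^{-1}}\le CN^4$ for all large $N$, then the MEM converges spectrally.
\end{lemma}

\begin{proof}
Identify $X'$ with $X$ by the Riesz map. If $H$ is self-adjoint and invertible and $B\ge0$, then
\begin{equation}\label{eq:woodbury}
(H-\ii B)^{-1}=H^{-1}+\ii H^{-1}B^{1/2}\big(I-\ii B^{1/2}H^{-1}B^{1/2}\big)^{-1}B^{1/2}H^{-1}.
\end{equation}
The inverse in the middle has norm at most $1$, since $B^{1/2}H^{-1}B^{1/2}$ is self-adjoint. For $H=\Re W_N$ and $B=\Im G$ this gives $\norm{(H-\ii B)^{-1}}\le CN^8$. By Lemma~\ref{lem:imag}, $\norm{W_N-(H-\ii B)}=\eps_N=o(N^{-8})$. Hence $\norm{W_N^{-1}}\le CN^8$ for large $N$. In Proposition~\ref{prop:error}, this factor is absorbed by the rates of Lemma~\ref{lem:approx}(ii) and (iii).
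\end{proof}

\begin{theorem}\label{thm:lossless}
Let the particles have smooth boundaries and disjoint closures, and let Assumption~\ref{ass} hold. Give them a common constant contrast $\chi>0$. Then, in acoustics and in electromagnetics, the MEM converges spectrally for almost every $\chi$.
\end{theorem}

\begin{proof}
Put $z=(k^2\chi)^{-1}$, so that $\Re W_N=z-\Re G^N$. In acoustics $\Re G$ is compact. In electromagnetics it is the sum of a weakly singular operator and the restriction of the nonpositive Fourier multiplier $-k^{-2}\xi\xi^{\mathsf T}/|\xi|^2$. In both cases its positive spectrum consists of eigenvalues of finite multiplicity that can accumulate only at $0$. The same is true of each $\Re G_{pp}$. By \eqref{eq:woodbury}, $W$ and the $W_{pp}$ are invertible except for countably many $z>0$.

Fix $z_0>0$. The operator $\Re G^N$ differs from $\operatorname{diag}(\Re G_{pp})$ by a self-adjoint operator of rank $O(N^2)$. By the min-max principle, its spectrum in $[z_0/2,\infty)$ consists of $O(N^2)$ points. The set of $z\ge z_0$ within distance $N^{-4}$ of its spectrum thus has measure $O(N^{-2})$. By the Borel--Cantelli lemma, almost every $z\ge z_0$ lies in only finitely many of these sets. Lemma~\ref{lem:real} completes the proof.
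\end{proof}

A sound-soft obstacle has no material parameter, so we vary its boundary. For $x\in\partial D$ put $x^\tau=x+\tau\bn(x)$, and let $D_p^\tau$ be the obstacle bounded by the points $x^\tau$ with $x\in\partial D_p$. The centers and the wavenumber are kept fixed.

\begin{theorem}\label{thm:soft}
In model {\rm(S)}, let Assumption~\ref{ass} hold. There is $\tau_0>0$ such that, for almost every $\tau\in(-\tau_0,\tau_0)$, the MEM for $D_1^\tau,\dots,D_M^\tau$ converges spectrally.
\end{theorem}

\begin{proof}
The hypotheses persist for small $|\tau|$. For a density $\phi$ on $\partial D$, define $\phi^\tau$ on $\partial D^\tau$ by $\phi^\tau\dd s^\tau=\phi\dd s$. This identifies $-\Re W_N$ with the operator $H_N(\tau):X\to X'$ whose kernel is $\Re\cG^N_{pq}(x^\tau,y^\tau)$, where $\cG^N_{pp}:=\Phi_k$. The pulled-back single-layer operator of a smooth surface depends smoothly on $\tau$ as a map $H^{-1/2}\to H^{1/2}$ \cite{CL}. Hence $H_N$ is continuously differentiable.

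Let $V_0$ be the block-diagonal Laplace single-layer operator on $\partial D$, and use the equivalent norm $\langle V_0\phi,\phi\rangle^{1/2}$ on $X$. Let $\lambda_1(\tau)\le\lambda_2(\tau)\le\cdots$ be the min-max values of the problem
\[
H_N(\tau)\phi=\lambda V_0\phi .
\]
They are Lipschitz in $\tau$. The diagonal part of $H_N(\tau)$ does not depend on $N$ and has the form $V_0+K+O(\tau)$ with $K$ compact. The remaining part has rank $O(N^2)$. For $\tau_0$ small, it follows that $\lambda_j(\tau)\ge1/2$ for all $j>CN^2$ and $|\tau|<\tau_0$. The values below $1/2$ are isolated eigenvalues. By first-order perturbation theory \cite{Kato}, for almost every $\tau$ with $\lambda_j(\tau)<1/2$ we have $\lambda_j'=(H_N'\phi,\phi)$ for some real normalized eigenfunction $\phi$. This eigenfunction is smooth, because $H_N(\tau)-\lambda_jV_0$ is elliptic of order $-1$.

Consider the function
\[
U_p(x)=\sum_q\int_{\partial D_q^\tau}\Re\cG^N_{pq}(x,y)\,\phi_q^\tau(y)\dd s_y,\qquad x\in D_p^\tau .
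\]
It is a wave in $D_p^\tau$ with boundary values $U_p(x^\tau)=\lambda_j(V_0\phi)(x)$. The operator $V_0:L^2\to H^1$ is bounded, and the interior Dirichlet-to-Neumann map $H^1\to L^2$ is bounded uniformly in $\tau$. Therefore
\[
\norm{\partial_{\bn}U_p}_{L^2(\partial D_p^\tau)}\le C|\lambda_j|\,\norm{\phi^\tau}_{L^2},
\]
with $C$ independent of $N$. The vector $\bn(x)$ is also the normal to $\partial D^\tau$ at $x^\tau$. Differentiating the kernel, and using its symmetry and the jump relation for the single-layer potential, we obtain
\[
\lambda_j'=2\sum_p\int_{\partial D^\tau_p}\Big(\partial_{\bn}U_p-\tfrac12\phi_p^\tau\Big)\phi_p^\tau\dd s
\le-(1-C|\lambda_j|)\norm{\phi^\tau}^2_{L^2}.
\]
The normalization implies $\norm{\phi^\tau}_{L^2}\ge c$. So there are $\lambda_*,c>0$, independent of $N$ and $j$, such that $\lambda_j'\le-c$ almost everywhere on $\{|\lambda_j|\le\lambda_*\}$. For large $N$, the set $\{\tau:|\lambda_j(\tau)|\le N^{-4}\}$ thus has measure at most $2N^{-4}/c$. The union of these sets over $j$ has measure $O(N^{-2})$. We conclude by the Borel--Cantelli lemma and Lemma~\ref{lem:real}.
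\end{proof}

\section{Sharpness of the center condition}\label{sec:sharp}

By Lemma~\ref{lem:stab}, the computed exciting fields stay bounded on absorbing particles even when Assumption~\ref{ass} fails. The next lemma shows that this boundedness can force a field to vanish. Its proof adapts the two-constants argument of Ostrowski's theory of overconvergence. In the lemma, $P_N$ is the scalar truncation about the origin.

\begin{lemma}\label{lem:over}
Let $\bc\ne0$, and let $U$ be a ball whose closure lies in $\{|x|>|\bc|\}$. Then every sufficiently small $\eps>0$ has the following property. Suppose that $g_N\rightharpoonup g$ in $L^2(B(\bc,\eps))$ and that $P_N(\Phi_k*g_N)$ is bounded in $L^\infty(U)$, as $N\to\infty$ along some sequence. Then $\Phi_k*g=0$ outside $\overline B(\bc,\eps)$.
\end{lemma}

\begin{proof}
We continue the fields along a ray to complex radii and compare two branches. By scaling, assume $|\bc|=1$.

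\emph{Step 1: two slit domains.} Choose a unit vector $\omega_0$ not parallel to $\bc$ and an interval $I=[r_1,r_2]$, with $1<r_1<r_2$, such that $I\omega_0\subset U$. The polynomial $t^2-2t\,\omega_0\cdot\bc+1$ has simple zeros $t_0$ and $\overline{t_0}$ on the unit circle, with $\Im t_0>0$. Fix $\beta\in(0,\pi/2)$ so small that the rays
\[
L_\pm=\{t_0(1+s\e^{\pm\ii\beta}):s\ge0\}
\]
lie in the upper half-plane. Let $O_\pm$ be the disk $\{|t|<r_2+1\}$ with $L_\pm$ and its complex conjugate removed. On $O_\pm$ the polynomial has a holomorphic square root $R_\pm$ that is positive for real $t$. We have $R_+=R_-$ in the unit disk, and $R_+=-R_-$ in the sector between $L_+$ and $L_-$.

Let $m_\pm$ be the harmonic measure of $I$ in $O_\pm\setminus I$. Opening the slit at $t_0$ by a square root and applying Hopf's lemma gives $m_\pm(t_0(1+s))\ge c\sqrt s$ for small $s>0$. Since $\log(1+s)\le s$, there are a closed disk $\Delta$ in the sector and $\eta>0$ such that, for both signs,
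\begin{equation}\label{eq:gain}
\log|t|-m_\pm(t)\log r_1<-\eta\qquad\text{on }\Delta .
\end{equation}
Under an exhaustion of the domain, harmonic measures converge locally uniformly. We may therefore replace $O_\pm$ by relatively compact, smooth, connected subdomains containing $I\cup\Delta$ and retain \eqref{eq:gain}. None of these choices depends on $\eps$.

\emph{Step 2: continuation of the fields.} Let $\omega$ be a unit vector with $|\omega-\omega_0|<\eps$, and let $|y-\bc|<\eps$. For small $\eps$, the function $R_\pm$ deforms continuously into a square root $R_\pm(t;\omega,y)$ of $t^2-2t\,\omega\cdot y+|y|^2$ that is bounded away from zero on $O_\pm$. By continuity, these roots equal $|t\omega-y|$ on $I$ and are opposite on $\Delta$. For $|t|<1-\eps$, both agree with the root that is holomorphic in that disk and positive at $0$. The functions
\[
v_N^\pm(t)=\int\frac{\e^{\ii kR_\pm(t;\omega,y)}}{4\pi R_\pm(t;\omega,y)}\,g_N(y)\dd y
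\]
are holomorphic and uniformly bounded on $O_\pm$.

The value of $P_N(\Phi_k*g_N)$ at $t\omega$ is the entire function
\[
p_N(t)=\frac{\ii k}{4\pi}\sum_{n\le N}(2n+1)j_n(kt)\int h_n^{(1)}(k|y|)\,\mathrm P_n(\omega\cdot y/|y|)\,g_N(y)\dd y,
\]
where $\mathrm P_n$ is the Legendre polynomial. By \eqref{eq:bessel}, the $n$th term is at most $C(|t|/(1-\eps))^n$ on $O_\pm$. For $|t|<1-\eps$, the full series sums to $v_N^\pm(t)$. We estimate its tail when $|t|\le1-2\eps$, and we estimate $v_N^\pm$ and $p_N$ separately otherwise. This gives
\[
|t^{-N}(v_N^\pm-p_N)|\le CN(1-2\eps)^{-N}\qquad\text{on }O_\pm .
\]
In particular, $t^{-N}(v_N^\pm-p_N)$ is holomorphic on $O_\pm$. On $I$ it is at most $Cr_1^{-N}$ by hypothesis.

\emph{Step 3: comparison of the branches.} The two-constants theorem and \eqref{eq:gain} yield
\[
|v_N^\pm-p_N|\le CN(1-2\eps)^{-N}\e^{-\eta N}\qquad\text{on }\Delta .
\]
For small $\eps$ this tends to zero. Subtracting the two branches eliminates $p_N$, and in the limit we obtain
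\[
\int\frac{\cos kR_+(t;\omega,y)}{R_+(t;\omega,y)}\,g(y)\dd y=0
\]
on $\Delta$. The identity extends to $O_+$ and hence to $I$. As $\omega$ varies, we see that $(\Re\Phi_k)*g$ vanishes on an open subset of $\R^3\setminus\overline B(\bc,\eps)$, and so on this entire set. There, the outgoing wave $\Phi_k*g$ equals the entire wave $\ii(\Im\Phi_k)*g$. An entire outgoing wave is zero \cite{CK}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $D_1$ be any absorbing particle, acoustic or electromagnetic, and let $\Omega$ be the unbounded component of $\R^3\setminus\overline{D_1}$. Let $\bc_2\in\Omega$ satisfy $d_{12}<a_1$. Then there is $\delta>0$ with the following property. For every absorbing particle $D_2\subset B(\bc_2,\delta)$ with center $\bc_2$ and every incident plane wave, each coefficient $b^2_\alpha$ computed from \eqref{eq:MEM} tends to zero as $N\to\infty$. Moreover, the computed and exact far fields satisfy
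\[
\liminf_{N\to\infty}\norm{u_N^\infty-u^\infty}_{L^2(\mathbb S^2)}>0 .
\]
\end{theorem}

\begin{proof}
Assume $\bc_1=0$ and choose a ball $U\Subset D_1\cap\{|x|>d_{12}\}$. Take $\eps$ as in Lemma~\ref{lem:over}, so small that $B:=B(\bc_2,\eps)\Subset\Omega$, and put $\delta=\eps/2$.

By Lemma~\ref{lem:stab}, the sequence $\mu_N$ is bounded. Put $v_N=v_{2,N}[\mu_{N,2}]$. The first row of \eqref{eq:trunc} shows that
\[
P_{1,N}v_N=W_{11}\mu_{N,1}-f_{N,1}
\]
is bounded in $L^2(D_1)$, and hence in $C^1(\overline U)$. Take any subsequence along which $\mu_N\rightharpoonup\tilde\mu$. By \eqref{eq:product}, $v_N\to v:=\cG\tilde\mu_2$ locally uniformly, with all derivatives, outside $\overline B(\bc_2,\delta)$.

In acoustics, let $\zeta$ be a smooth function that vanishes near $\overline B(\bc_2,\delta)$ and equals $1$ outside $B$. Then $\zeta v_N=\Phi_k*g_N$, where $g_N=\cL(\zeta v_N)$ converges in $L^2(B)$. Lemma~\ref{lem:over} gives $v=0$ outside $B$. In electromagnetics, apply this argument to $x\cdot v_N$ and $x\cdot\curl v_N$. These are outgoing Helmholtz solutions, and their truncations about the origin are $x\cdot P_{1,N}v_N$ and $x\cdot\curl P_{1,N}v_N$. Thus $x\cdot v=x\cdot\curl v=0$ outside $B$. These two functions determine all outgoing coefficients of $v$ about the origin, so again $v=0$ outside $B$. Hence $(\psi_{2,\alpha},\tilde\mu_2)=0$ for all $\alpha$. Since the subsequence was arbitrary, $b^2_\alpha\to0$.

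Suppose that $u_N^\infty\to u^\infty$ along a subsequence, on which we may assume $\mu_N\rightharpoonup\tilde\mu$. By Remark~\ref{rem:fields}, the fields $\cG\mu_2$ and $\cG(\tilde\mu_1-\mu_1)$ have the same far field. They agree in $\Omega\setminus\overline B$ by Rellich's lemma. So $\cG\mu_2$ extends from $\R^3\setminus\overline B$ to an entire outgoing wave, and therefore $(\psi_{2,\alpha},\mu_2)=0$ for all $\alpha$.

Now $W_{22}\mu_2=w$, where $w=u^\inc+\cG\mu_1$ is a wave near $\overline B$. Expanding $w$ about $\bc_2$ gives $\langle W_{22}\mu_2,\mu_2\rangle=0$, so $\mu_2=0$ by \eqref{eq:coercive}. Then $w$ vanishes in $D_2$ and thus in $\Omega$. This is impossible, because $\cG\mu_1$ decays at infinity and a plane wave does not.
\end{proof}

\section{Beyond the center condition}\label{sec:beyond}

The failure in Theorem~\ref{thm:sharp} is one of consistency. It can be repaired by a summation method, provided that reciprocity is preserved. For $N\ge2$ define the Mittag-Leffler weights
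\[
\sigma^N_n:=\frac1{\Gamma(1+\delta_Nn)},\qquad\delta_N:=(\log N)^{-1/2}.
\]
Let $P^\sigma_{p,N}w$ be obtained from $P_{p,N}w$ by multiplying the terms of degree $n$ by $\sigma_n^N$.

\begin{lemma}\label{lem:ML}
If $w$ is a wave in an open set $U$ that is star-shaped about $\bc_p$, then $P^\sigma_{p,N}w\to w$ locally uniformly in $U$.
\end{lemma}

\begin{proof}
Assume $\bc_p=0$. As $\delta\downarrow0$, the sum $\sum_{n\ge0}z^n/\Gamma(1+\delta n)$ tends to $(1-z)^{-1}$ locally uniformly in $\mathbb C\setminus[1,\infty)$ \cite{Hardy}. The polynomials $s_N(z)=\sum_{n\le N}\sigma^N_nz^n$ have the same limit, because $\Gamma(1+\delta_Nn)^{1/n}\ge(\delta_NN/\e)^{\delta_N}\to\infty$ for $n>N$.

Let $h$ be harmonic in $U$, with homogeneous Taylor terms $h_n$. The function $t\mapsto h(tx)$ is holomorphic near $[0,1]$, locally uniformly in $x\in U$. For a contour closely surrounding $[0,1]$,
\[
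\sum_{n\le N}\sigma_n^Nh_n(x)=\frac1{2\pi\ii}\oint h(tx)\,s_N(1/t)\frac{\dd t}t\longrightarrow\frac1{2\pi\ii}\oint\frac{h(tx)}{t-1}\dd t=h(x).
\]
By Vekua's theory \cite{MHP}, the operator
\[
(\mathcal Vh)(x)=h(x)-\frac{k|x|}2\int_0^1\sqrt{\frac t{1-t}}\,J_1\big(k|x|\sqrt{1-t}\big)\,h(tx)\dd t
\]
maps the harmonic functions in $U$ bijectively onto the Helmholtz solutions in $U$. It sends $|x|^nY_n^m$ to a multiple of $\psi_{nm}$ and preserves locally uniform convergence. This proves the acoustic case.

An electromagnetic wave can be written near $0$ as $w=\curl(x\phi_1)+\curl\curl(x\phi_2)$. Here $\phi_1$ and $\phi_2$ are obtained from the Helmholtz solutions $x\cdot\curl w$ and $x\cdot w$ by dividing the terms of degree $n\ge1$ by $n(n+1)$. On the harmonic preimages under $\mathcal V$, this division is the map $h\mapsto\int_0^1t^{-1}(1-t)h(tx)\dd t$. Hence $\phi_1$ and $\phi_2$ extend to $U$, the representation holds in $U$ by analyticity, and the acoustic case applies to both.
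\end{proof}

\begin{theorem}\label{thm:filter}
Let the particles be absorbing, and let each $D_p$ be star-shaped about $\bc_p$. In \eqref{eq:MEM}, replace $T^p_{\alpha\beta}$ by $\sigma^N_{|\alpha|}T^p_{\alpha\beta}\sigma^N_{|\beta|}$. Then, without Assumption~\ref{ass}, the system is uniquely solvable for large $N$, and the associated sources and far fields converge to the exact ones.
\end{theorem}

\begin{proof}
As in Proposition~\ref{prop:equiv}, the relation $b_\alpha^p=\ii\sigma^N_{|\alpha|}(\psi_{p,\alpha},\mu_{N,p})$ turns the system into \eqref{eq:trunc}, with $P^\sigma$ in place of $P$ in $f_N$ and in both variables of $\cG^N_{pq}$. The weights are real and uniformly bounded, and $\sigma_n^N\to1$ for each $n$. The expansions of $u^\inc$ and $\Im\cG$ converge absolutely, degree by degree, by Lemma~\ref{lem:waves}(a). Dominated convergence gives $f_N\to f$ and, by the proof of Lemma~\ref{lem:imag}, $\eps_N\to0$. Thus Lemma~\ref{lem:stab} remains valid.

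For $q\neq p$, the complement of the ray $\{\bc_p+s(\bc_q-\bc_p):s\ge1\}$ is star-shaped about $\bc_p$. It contains $\overline{D_p}$, since $\overline{D_p}$ is star-shaped and does not contain $\bc_q$. Lemma~\ref{lem:ML} gives $P^\sigma_{p,N}\Psi_{q,\beta}\to\Psi_{q,\beta}$ uniformly on $\overline{D_p}$. By \eqref{eq:finite}, $G^N\nu\to G\nu$ for each fixed $\nu\in F_\ell$. Identity \eqref{eq:identity} now yields $\limsup_N\norm{\mu-\mu_N}\le CE_\ell(\mu)$, and we let $\ell\to\infty$. The far fields converge by dominated convergence.
\end{proof}

Convergence was observed in \cite{Schebarchov} for pairs of spheroids with very strong overlap. The last theorem explains such behavior for symmetric pairs in acoustics. It uses reflection positivity of the Green kernel, an idea familiar from the theory of Casimir forces \cite{KK}.

\begin{theorem}\label{thm:mirror}
Consider acoustic scattering by two absorbing particles. Suppose that $\overline{D_1}\subset\{x_3>0\}$, and that $D_2$ and $\bc_2$ are the mirror images of $D_1$ and $\bc_1$ in the plane $x_3=0$. The contrast need not be symmetric. Then the unmodified MEM satisfies $\mu_N\to\mu$ in $L^2(D)$, whether or not Assumption~\ref{ass} holds.
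\end{theorem}

\begin{proof}
Denote mirror images of points and functions by $\sharp$. For $\xi\in\R^2$ with $|\xi|>k$, put $\kappa=(|\xi|^2-k^2)^{1/2}$ and $e_\xi(y)=\exp(-\ii\xi_1y_1-\ii\xi_2y_2+\kappa y_3)$. Weyl's plane-wave formula states that
\[
\Phi_k(x,y)=\int_{|\xi|>k}\overline{e_\xi(x^\sharp)}\,e_\xi(y)\,\frac{\dd\xi}{8\pi^2\kappa}+\Phi^{\rm pr}(x,y),\qquad x_3>y_3,
\]
where the propagating part $\Phi^{\rm pr}$ is an entire wave in each variable. Let $Y$ be the $L^2$ space of the measure in this integral. For $\phi\in L^2(D_2)$ put $K\phi(\xi)=(e_\xi,\phi)$ and $K_N\phi(\xi)=(P_{2,N}e_\xi,\phi)$. For $\phi,\nu\in L^2(D_2)$ we obtain
\begin{align*}
\langle G_{12}\phi,\nu^\sharp\rangle&=\langle K\phi,K\nu\rangle_Y+\langle A\phi,\nu^\sharp\rangle,\\
\langle G^N_{12}\phi,\nu^\sharp\rangle&=\langle K_N\phi,K_N\nu\rangle_Y+\langle A_N\phi,\nu^\sharp\rangle .
\end{align*}
Here $A$ and $A_N$ come from $\Phi^{\rm pr}$, and $\norm{A_N-A}\to0$ by Lemma~\ref{lem:waves}(a).

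By Lemma~\ref{lem:stab} and \eqref{eq:trunc}, both $\mu_N$ and $G^N_{12}\mu_{N,2}$ are bounded. The choice $\phi=\nu=\mu_{N,2}$ shows that $K_N\mu_{N,2}$ is bounded in $Y$. Let $\mu_N\rightharpoonup\tilde\mu$ along a subsequence. Since $e_\xi$ is entire, $K_N\mu_{N,2}\to K\tilde\mu_2$ pointwise, and hence weakly in $Y$. For $\nu\in F_{2,\ell}$ and $N\ge\ell$ we have $K_N\nu=K\nu$. Such $\nu$ are dense, so $G^N_{12}\mu_{N,2}\rightharpoonup G_{12}\tilde\mu_2$. The same holds with the indices exchanged. Therefore $W\tilde\mu=f$, and the whole sequence converges weakly to $\mu$. Finally,
\[
\Im\langle W\mu_N,\mu_N\rangle=\Im\langle f_N,\mu_N\rangle+O(\eps_N)\longrightarrow\Im\langle W\mu,\mu\rangle .
\]
By \eqref{eq:coercive}, $-\Im W$ defines an equivalent Hilbert norm, so the convergence is strong.
\end{proof}

\section{Conclusion}\label{sec:concl}

The MEM does not need disjoint circumscribing spheres. For absorbing particles of any shape it converges when $a_p<d_{pq}$ for all $p\ne q$, and it can fail whenever one of these inequalities is strictly reversed. Under the same condition it converges spectrally for almost all of the lossless and sound-soft configurations in Section~\ref{sec:lossless}. With a diagonal filter, the single-particle T-matrices suffice for every cluster of star-shaped absorbing particles.

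Several questions remain. We have not treated the borderline case $a_p=d_{pq}$, and we do not know whether the exceptional null sets in Theorems~\ref{thm:lossless} and~\ref{thm:soft} are empty. The results are asymptotic, their exponents are not explicit, and they assume exact T-matrix entries and exact arithmetic. This matters in practice: extended precision was needed in \cite{Schebarchov}, and the computations in \cite{Theobald} show no convergence up to degree $20$ for a pair of spheroids that satisfies the center condition. Determining the optimal exponents and the required working precision is the natural next step.

\appendix
\section{Estimates for spherical waves}\label{app}

Poisson's integral for $j_n$ and the finite sum for $h_n^{(1)}$ \cite{DLMF} give
\begin{equation}\label{eq:bessel}
|j_n(z)|\le\frac{|z|^n\e^{|\Im z|}}{(2n+1)!!}\quad(z\in\mathbb C),\qquad
|h_n^{(1)}(t)|\le\frac{(2n-1)!!\,\e^t}{t^{n+1}}\quad(t>0).
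\end{equation}
Spherical harmonics, derivatives and the number of indices of degree $n$ contribute only powers of $n$. Hence, for $r>0$ and $0<\delta<R$, there are $C$ and $s$ such that
\begin{equation}\label{eq:product}
\sum_{|\alpha|=n}\ \sup_{\delta\le|x|\le R}|\Psi_\alpha(x)|\ \sup_{|y|\le r}|\psi_\alpha(y)|\le C(n+1)^s(r/\delta)^n .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:waves}]
Part (b) follows from \eqref{eq:norms} and \eqref{eq:product} with any $r>a_q$. For part (a), assume $\bc_p=0$ and choose $\delta\in(r,R)$ with $r/\delta<\rho$. Let $\zeta\in C_c^\infty(B(0,R))$ equal $1$ on $B(0,\delta)$. Then $\zeta w=\cG g$ with $g=\cL(\zeta w)$. The source $g$ is supported in $\{\delta\le|y|<R\}$, and $\norm g_{L^\infty}\le C\norm w_{L^2(B(0,R))}$ by interior estimates. By \eqref{eq:add} and the symmetry of $\cG$,
\[
(w-P_{p,N}w)(x)=\ii\sum_{|\alpha|>N}\psi_\alpha(x)\int\Psi_\alpha\cdot g,\qquad|x|\le r .
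\]
Summing \eqref{eq:product} over $n>N$ gives the estimate.
\end{proof}

\end{document}
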